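\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\big\langle #1,\,#2\big\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Confinement by scalar potentials]{A short proof of essential
self-adjointness for first-order systems with scalar potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of G.~Nenciu, I.~Nenciu
and R.~Obermeyer on essential self-adjointness of symmetric first-order systems
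with scalar potentials. Testing the deficiency equation with two multipliers
gives a lower and an upper bound for the same weighted norm, and these are
incompatible for a large spectral parameter. The same argument shows that a
Lorentz scalar potential of size at least
$1/\big(2\operatorname{dist}(x,\partial\Om)\big)$ confines Dirac particles to
any bounded domain $\Om\subset\R^d$. The constant is optimal in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: the problem, earlier work, and the idea of the proof}

Let $\Om\subset\R^d$ be a bounded domain, and let
$\delta(x)=\operatorname{dist}(x,\partial\Om)$. We study the symmetric operator
\begin{equation}\label{E:D}
\D=\frac12\sum_{j=1}^d\big(A^jD_j+D_jA^j\big)+V\,,\qquad D_j=-i\partial_j\,,
\end{equation}
in $L^2(\Om;\C^k)$, with domain $C_0^1(\Om;\C^k)$. The coefficients $A^j\in C^1$
and $V\in C^0$ take values in the Hermitian $k\times k$ matrices. When $\D$ is
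essentially self-adjoint, its dynamics is determined without boundary
conditions, and one says that the particle is confined to $\Om$.

If propagation slows down enough near $\partial\Om$, confinement holds whatever
$V$ is; see \cite{Ch,NN2}. Otherwise the potential matters. G.~Nenciu,
I.~Nenciu and R.~Obermeyer \cite{NNO} singled out the potentials that
anticommute with every $A^j$, and called them \emph{scalar}. Their main general
result \cite[Theorem~2.5]{NNO}, restated as Theorem~\ref{T:main} below, derives
essential self-adjointness from a pointwise matrix inequality for such a
potential near $\partial\Om$.

Their proof, the only one we know of, adapts the Agmon-type method of
\cite{NN1} by means of a Combes--Thomas deformation \cite{CT}. For a suitable
weight $\rho=e^h$, they bound $e^h\D e^{-h}+i\zeta$ from below on test
functions. They carry this bound over to localized weak solutions by identifying
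an adjoint and applying the Friedrichs--H\"ormander theorem on weak and strong
extensions \cite{Fr1,Ho}. A dyadic sequence of cutoffs then removes the
localization.

We work with the weak solution from the start. If $\Psi\in L^2$ solves
$(\D+i\zeta)\Psi=0$, we show that
\begin{equation}\label{E:idea}
\zeta^2\|\rho\Psi\|^2\ \le\ \|(A\cdot\nabla\rho)\Psi\|^2\ \le\ C\|\rho\Psi\|^2\,,
\end{equation}
with $C$ independent of $\zeta$. This forces $\Psi=0$ for large $|\zeta|$. With
$f=(\rho-\eps)_+$, the left inequality comes from testing the equation with
$f^2\Psi$, and the potential drops out of it. The right one comes from testing
with $f^2V\Psi$, and $\zeta$ drops out of it. No deformed operator, coercivity
estimate, graph-norm approximation or separate cutoff sequence is needed.

The hypothesis, the weight $\rho$ and the use of large $|\zeta|$ come from
\cite{NNO}. Algebraically, our two identities correspond to the cross terms of
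the square expanded in \cite[Lemma~2.4]{NNO}; the gain comes from using them
separately and never forming that square. Multipliers that preserve the symmetry
of a system are a device of Friedrichs \cite{Fr2}, and the commutator computation
in Lemma~\ref{L:mult} is also his \cite{Fr1}. Truncations such as $(\rho-\eps)_+$
are standard. For multiplier and virial methods in the spectral theory of Dirac
operators, see \cite{CFK,CFP}.

Section~\ref{S:main} contains the whole proof. The later sections are
by-products. In Section~\ref{S:Dirac} a change of multiplier gives a sharp
criterion for Dirac operators on arbitrary bounded domains, which appears to be
new. In Section~\ref{S:mag} the same truncation gives a direct proof of the
magnetic confinement theorem of \cite{NNO}. Section~\ref{S:com} collects some
comments.

\section{Confinement by scalar potentials: two multipliers}\label{S:main}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and
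norm of $L^2$, the former being antilinear in its first argument. Pointwise norms
are denoted by $|\cdot|$. We set
\[
\sigma(\xi)=\sum_j A^j\xi_j\,,\qquad A\cdot\nabla X=\sum_j A^j\partial_jX\,,
\qquad \diver A=\sum_j\partial_jA^j\,.
\]
For $\zeta\in\R$, a \emph{weak solution} is a function $\Psi\in L^2(\Om;\C^k)$
such that
\begin{equation}\label{E:weak}
\ip{\Psi}{(\D-i\zeta)\Phi}=0\qquad\text{for all }\Phi\in C_0^1(\Om;\C^k)\,.
\end{equation}
By approximation in $H^1$, \eqref{E:weak} also holds for Lipschitz $\Phi$ with
compact support in $\Om$. By the basic criterion
\cite[Corollary to Theorem~VIII.3]{RS}, $\D$ is essentially self-adjoint if, for
some $a>0$, the only weak solution for $\zeta=\pm a$ is zero.

The following lemma is an integration by parts for weak solutions.

\begin{lemma}[The multiplier identity]\label{L:mult}
Let $\Psi$ be a weak solution. Let $X$ be a Lipschitz $k\times k$ matrix function
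with compact support in $\Om$, such that every $K^j=A^jX$ is Hermitian. Then
\begin{equation}\label{E:mult}
\re\ip{\Psi}{R\Psi}=0\,,\qquad\text{where}\quad R=A\cdot\nabla X+2(\zeta+iV)X\,.
\end{equation}
\end{lemma}

\begin{proof}
For smooth $\Phi$, the Leibniz rule gives
\[
2i(\D-i\zeta)(X\Phi)=2\sum_jK^j\partial_j\Phi+(\diver K)\Phi+R\Phi\,,
\]
and by \eqref{E:weak} this function is orthogonal to $\Psi$. Extend $\Psi$ and
$K^j$ by zero to $\R^d$. Take $\Phi=\eta_t*\Psi$, where
$\eta_t=t^{-d}\eta(\cdot/t)$ and $\eta\in C_0^\infty(\R^d)$ is real and even with
integral $1$. Since $\eta_t*\Psi\to\Psi$ in $L^2$ as $t\to0$, it suffices to show
that for each $j$
\begin{equation}\label{E:lim}
2\re\ip{\Psi}{K^j(\partial_j\eta_t*\Psi)}\ \longrightarrow\
-\ip{\Psi}{(\partial_jK^j)\Psi}\,.
\end{equation}
Convolution with $\partial_j\eta_t$ is skew-adjoint and $K^j$ is Hermitian. So the
left side is the expectation in $\Psi$ of their commutator, namely
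\[
\int_{\R^d}\partial_j\eta(z)\,
\Big\langle\Psi,\ \frac{K^j-K^j(\cdot-tz)}{t}\,\Psi(\cdot-tz)\Big\rangle\,dz\,.
\]
As $K^j$ is Lipschitz, the difference quotient is bounded by a constant times
$|z|$ and tends a.e.\ to $\sum_lz_l\partial_lK^j$. Also
$\Psi(\cdot-tz)\to\Psi$ in $L^2$. Now \eqref{E:lim} follows by dominated
convergence, because $\int z_l\,\partial_j\eta\,dz$ equals $-1$ for $l=j$ and $0$
otherwise.
\end{proof}

To state the theorem, let $\hat\delta\in C^\infty(\Om)$ be a regularized
distance: $\hat\delta/\delta$ lies between two positive constants and
$\nabla\hat\delta$ is bounded. Let $\mathbf M(x)$ be the $d\times d$ matrix with
entries $\Tr\big(A^j(x)A^l(x)\big)$.

\begin{theorem}[{\cite[Theorem~2.5]{NNO}}]\label{T:main}
Let $V\in C^1(\Om;\C^{k\times k})$ satisfy $A^jV+VA^j=0$ for all $j$. Let $m<2$
and $\delta_0>0$, and let $h\in C^1(\Om;\R)$ equal $(1-\frac m2)\ln\hat\delta$ on
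$\{\hat\delta<\delta_0\}$. Put
\[
S=\sigma(\nabla h)\,,\qquad B=-\frac i2\sum_j\big[A^j,\partial_jV\big]\,.
\]
Suppose that, for some constants $M<\infty$ and $c>0$,
\begin{align}
\mathbf M&\le M\hat\delta^{\,m}&&\text{on }\Om\,,\label{E:H1}\\
Q:=V^2+B-i[S,V]-S^2&\ge c&&\text{on }\{\hat\delta<\delta_0\}\,.\label{E:H2}
\end{align}
Then $\D$ is essentially self-adjoint.
\end{theorem}

In \cite{NNO} the form of $h$ is also prescribed away from the boundary; we do
not need this.

\begin{proof}
The function $\rho=e^h$ is positive and tends to $0$ at $\partial\Om$, so it is
bounded. On $\{\hat\delta<\delta_0\}$ we have $\rho=\hat\delta^{1-m/2}$, and
\eqref{E:H1} gives
\[
|\sigma(\nabla\rho)|^2\le\Tr\big(\sigma(\nabla\rho)^2\big)
=\nabla\rho\cdot\mathbf M\nabla\rho
\le M\big(1-\tfrac m2\big)^2|\nabla\hat\delta|^2\,.
\]
The rest of $\Om$ is compact, and $\sigma(\nabla\rho)$ and $Q$ are continuous.
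Hence, for some $C\ge0$,
\begin{equation}\label{E:used}
\rho S=\sigma(\nabla\rho)\ \text{ is bounded}\qquad\text{and}\qquad
Q\ge-C\quad\text{on }\Om\,.
\end{equation}

Let $\Psi$ be a weak solution. For $\eps>0$, let $\chi$ be the indicator function
of $\{\rho>\eps\}$, and let $f=(\rho-\eps)_+$. Then $f^2\in C_0^1(\Om)$, and
\[
\sigma(\nabla f^2)=2f\rho S=2f(f+\eps\chi)S\,.
\]
Both $f$ and $\eps\chi$ lie between $0$ and $\rho$, and as $\eps\to0$ they tend
pointwise to $\rho$ and $0$, respectively. Since $\rho\Psi$ and $\rho S\Psi$ are
in $L^2$, dominated convergence justifies both limits below.

\smallskip
\textbf{Step 1: the multiplier $X=f^2$.} The term $2if^2V$ of $R$ is
skew-Hermitian, so \eqref{E:mult} reads
$\zeta\|f\Psi\|^2=-\langle f\Psi,\rho S\Psi\rangle$. Letting $\eps\to0$, we get
\begin{equation}\label{E:flux}
\zeta\|\rho\Psi\|^2=-\ip{\rho\Psi}{\sigma(\nabla\rho)\Psi}\,,
\end{equation}
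and therefore $|\zeta|\,\|\rho\Psi\|\le\|\rho S\Psi\|$.

\smallskip
\textbf{Step 2: the multiplier $X=-if^2V$.} Since $V$ anticommutes with $A^j$,
the matrices $A^jX$ are Hermitian, and so is $2iSV=i[S,V]$. This time
\[
R=2f^2V^2-if^2A\cdot\nabla V-2if(f+\eps\chi)SV-2i\zeta f^2V\,.
\]
The last term is skew-Hermitian, and the Hermitian part of $-iA\cdot\nabla V$ is
$B$. So the Hermitian part of $R$ is $f^2(Q+S^2+V^2)-2i\eps\chi fSV$, and
\eqref{E:mult} gives
\begin{equation}\label{E:virial}
\begin{aligned}
\ip{f\Psi}{Qf\Psi}+\|fS\Psi\|^2+\|fV\Psi\|^2
&=2\ip{\eps\chi S\Psi}{ifV\Psi}\\
&\le\|\eps\chi S\Psi\|^2+\|fV\Psi\|^2\,.
\end{aligned}
\end{equation}
Cancel $\|fV\Psi\|^2$, which is finite because $f$ has compact support. Using
$Q\ge-C$ and letting $\eps\to0$, we get $\|\rho S\Psi\|^2\le C\|\rho\Psi\|^2$.

\smallskip
The two steps prove \eqref{E:idea}. Since $\rho>0$, it follows that $\Psi=0$
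whenever $\zeta^2>C$.
\end{proof}

\section{Confinement of Dirac particles: the sharp constant on any bounded
domain}\label{S:Dirac}

Let $\alpha_1,\dots,\alpha_d,\beta$ be pairwise anticommuting Hermitian matrices
whose squares are the identity. Consider
\begin{equation}\label{E:Dirac}
\D=\sum_{j=1}^d\alpha_jD_j+v\beta+q\qquad\text{on }C_0^1(\Om;\C^k)\,,
\end{equation}
with a Lorentz scalar potential $v$ and an electric potential $q$, both real and
continuous on $\Om$.

For $q=0$ and $v=\lambda/\delta$ near the boundary, \cite[Theorem~4.3(ii)]{NNO}
reaches the endpoint $\lambda=\frac12$ on convex $C^2$ domains in $\R^3$. It does
so by combining Theorem~\ref{T:main} with Hardy's inequality and W\"ust's
perturbation theorem. We keep Step~1, and in Step~2 use a multiplier proportional
to $\delta\beta$ near the boundary. No derivative of the potential then appears.

\begin{theorem}\label{T:Dirac}
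Let $\Om\subset\R^d$ be any bounded domain. If, for some $\delta_0>0$,
\begin{equation}\label{E:sharp}
v^2-q^2\ge\frac1{4\delta^2}\qquad\text{on }\{\delta<\delta_0\}\,,
\end{equation}
then the operator \eqref{E:Dirac} is essentially self-adjoint.
\end{theorem}

\begin{proof}
Fix $0<r<\delta_0/2$, and put $U=\{\delta<r\}$ and $\rho=\min(\delta,r)$. By
\eqref{E:sharp}, $s=\operatorname{sgn}v$ is locally constant on
$\{\delta<\delta_0\}$. The function $\delta$ is Lipschitz, with
$|\nabla\delta|=1$ a.e. Almost everywhere on $U$ define
\[
N=\sigma(\nabla\delta)\,,\quad T=isN\beta\,,\quad
\kappa=\sqrt{1+4\delta^2q^2}\,,\quad J=\kappa^{-1}(T-2s\delta q\beta)\,.
\]
The matrices $N,T,\beta$ are pairwise anticommuting Hermitian involutions. Hence
$J$ is a Hermitian involution that anticommutes with $N$. Condition
\eqref{E:sharp} says that $2\delta|v|\ge\kappa$.

Let $\Psi$ be a weak solution, and put $\Psi_\pm=\frac12(1\pm J)\Psi$ on $U$. For
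$0<\eps<r$ let $g=\big(\min(\delta,2r-\delta)-\eps\big)_+$. Lemma~\ref{L:mult}
with $X=-isg\beta$ gives $\langle\Psi,H\Psi\rangle=0$, where
\[
H=2g\big(|v|+sq\beta\big)-is\,\sigma(\nabla g)\beta\,.
\]
Outside $U$ we have $H\ge-1$, because $|v|\ge|q|$ on the support of $g$ and
$|\nabla g|\le1$. On $\{\delta\le\eps\}$ we have $H=0$ a.e. On
$\{\eps<\delta<r\}$,
\[
H=\Big(1-\frac\eps\delta\Big)\big(2\delta|v|-\kappa J\big)-\frac\eps\delta\,T
\ \ge\ \Big(1-\frac\eps\delta\Big)(1-J)-\frac\eps\delta\,.
\]
Letting $\eps\to0$, we obtain by dominated convergence
\begin{equation}\label{E:minus}
2\|\Psi_-\|_{L^2(U)}^2\le\int_{\Om\setminus U}|\Psi|^2\,dx
\le r^{-2}\|\rho\Psi\|^2\,.
\end{equation}

The derivation of \eqref{E:flux} applies unchanged to the present Lipschitz
$\rho$, for which $\sigma(\nabla\rho)$ equals $N$ on $U$ and vanishes a.e.\
elsewhere. Since $N$ exchanges the two eigenspaces of $J$, we have
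$|\overline\Psi\cdot N\Psi|\le2|\Psi_+||\Psi_-|$ on $U$. So \eqref{E:flux} and
\eqref{E:minus} give
\[
|\zeta|\,\|\rho\Psi\|^2\le2\|\rho\Psi\|\,\|\Psi_-\|_{L^2(U)}
\le\sqrt2\,r^{-1}\|\rho\Psi\|^2\,.
\]
Thus $\Psi=0$ whenever $|\zeta|>\sqrt2/r$.
\end{proof}

The constant in \eqref{E:sharp} cannot be lowered in any dimension.

\begin{proposition}\label{P:sharp}
Let $\Om=(0,1)^d$, $v=\lambda/\delta$ and $q=\mu/\delta$, with
$\lambda^2-\mu^2<\frac14$. Then the operator \eqref{E:Dirac} is not essentially
self-adjoint.
\end{proposition}

\begin{proof}
The matrix $L=i\alpha_1(\lambda\beta+\mu)$ satisfies $L^2=\lambda^2-\mu^2$, so
its eigenvalues have real part less than $\frac12$. Choose a unit vector $e$ with
$\alpha_1e=e$. Then $u=x_1^{-L}e$ lies in $L^2(\Om;\C^k)$ and solves
$\alpha_1D_1u+x_1^{-1}(\lambda\beta+\mu)u=0$. By this equation
$\bar u\cdot\alpha_1u$ is constant, and its value at $x_1=1$ is $1$.

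Let $\varphi\in C_0^\infty(\R^d;\R)$ equal $1$ at the centre of the face $x_1=0$,
with support so small that $\delta=x_1$ on $\Om\cap\operatorname{supp}\varphi$.
Then $\varphi u$ is in the domain of $\D^*$, and
$\D^*(\varphi u)=-i\sigma(\nabla\varphi)u$. As $u$ depends only on $x_1$,
\[
\ip{\varphi u}{\D^*(\varphi u)}
=-\frac i2\sum_j\int_\Om\partial_j(\varphi^2)\,\bar u\cdot\alpha_ju\,dx
=\frac i2\int_{\{x_1=0\}}\varphi^2\,.
\]
This number is not real, so $\D^*$ is not symmetric.
\end{proof}

\section{Confinement by magnetic fields in $d=2$: the same truncation}
\label{S:mag}

The second main result of \cite{NNO} is proved there from an abstract
supersymmetry lemma and the Agmon-type estimates of \cite{NN1,CdVT}. With a
truncated weight, that estimate is short enough to run directly on one component
of a weak solution.

Let $\Om\subset\R^2$ be bounded and $\mathcal A\in C^1(\Om;\R^2)$. Put
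\[
\mathcal B=\partial_1\mathcal A_2-\partial_2\mathcal A_1\,,\qquad
D_\pm=(D_1-\mathcal A_1)\pm i(D_2-\mathcal A_2)\,.
\]

\begin{theorem}[{\cite[Theorem~6.1]{NNO}}]
If one of $\mathcal B$ and $-\mathcal B$ is at least $1/(2\delta^2)$ throughout
$\{\delta<\delta_0\}$ for some $\delta_0>0$, then
$\left(\begin{smallmatrix}0&D_-\\ D_+&0\end{smallmatrix}\right)$ is essentially
self-adjoint on $C_0^2(\Om;\C^2)$.
\end{theorem}

\begin{proof}
We treat the first case; for the second, exchange the two components. From
$D_+D_--D_-D_+=2\mathcal B$ we get, for all $\varphi\in H^1$ with compact support
in $\Om$,
\[
\|D_-\varphi\|^2\ge2\ip{\varphi}{\mathcal B\varphi}
\ge\|\varphi/\delta\|^2-C\|\varphi\|^2\,.
\]
A weak solution $(\psi_1,\psi_2)$ satisfies $D_-\psi_2=-i\zeta\psi_1$ and
$D_+\psi_1=-i\zeta\psi_2$ as distributions. It lies in $H^1_{\rm loc}$ because
$D_1\pm iD_2$ are elliptic. With $f=(\delta-\eps)_+$, the Leibniz rule gives
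\[
\|D_-(f\psi_2)\|^2-\big\||\nabla f|\psi_2\big\|^2
=\re\ip{D_-(f^2\psi_2)}{D_-\psi_2}=-\zeta^2\|f\psi_2\|^2\,.
\]
Hence $(\zeta^2-C)\|f\psi_2\|^2\le\|\psi_2\|^2-\|f\psi_2/\delta\|^2$, and the
right side tends to $0$ with $\eps$. For large $|\zeta|$ this gives $\psi_2=0$,
and then $\psi_1=0$.
\end{proof}

\section{Comments and an open question}\label{S:com}

\textbf{1.} The proof of Theorem~\ref{T:main} uses the geometry only through
\eqref{E:used}. It works on any open set, bounded or not, for any positive
$\rho=e^h\in C^1$ such that the sets $\{\rho\ge\eps\}$ are compact and
$\sigma(\nabla\rho)$ is bounded. Moreover, \eqref{E:H2} can be weakened to
\[
2V^2+B-i[S,V]\ \ge\ \theta\,(V^2+S^2)-C\qquad\text{for some }\theta>0\,.
\]
It suffices to bound the scalar product on the right of \eqref{E:virial} by
$\theta^{-1}\|\eps\chi S\Psi\|^2+\theta\|fV\Psi\|^2$.

\textbf{2.} Theorem~\ref{T:Dirac} contains the essential self-adjointness
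assertions of Propositions~4.1 and~4.2 and Theorem~4.3 of \cite{NNO}. Together
with Proposition~\ref{P:sharp}, it shows that the critical growth of a Lorentz
scalar potential is the same in all dimensions, as suggested in Comment~5 of
\cite[Section~7]{NNO}. On cubes, the two results also locate the transition
between confinement and deconfinement discussed in Comment~6 there. We have not
reproved the Hardy-type variant \cite[Theorem~2.7]{NNO}, nor the assertion about
operator domains in \cite[Theorem~4.3(i)]{NNO}.

\textbf{3.} Proposition~\ref{P:sharp} uses a flat piece of the boundary. We do
not know whether its conclusion holds on every bounded domain.

\end{document}
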